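\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}%
  {\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}[1][Proof]%
  {\par\noindent\textbf{#1:}\ \ignorespaces}%
  {\unskip\ \rule{4pt}{4pt}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\fat}[2]{#1^{\langle #2\rangle}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\leq}{\leqslant}
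\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\Large\bf Fat points and trianalytic subvarieties\\[1mm]
of the Hilbert scheme of a K3 surface}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\hspace{0.15\linewidth}
\begin{minipage}[t]{0.72\linewidth}
Verbitsky proved that the Hilbert scheme of points on a generic K3
surface has no proper trianalytic subvarieties of positive dimension.
We give a short proof of this theorem. A trianalytic subvariety is
swept out by unions of moving fat points and a fixed subscheme, and
their collisions are the zeros of one determinant. This determinant
shows that there is no fixed part and that the fat points have equal
lengths. Its order of vanishing then forces the lengths to be~1.
Neither the desingularization nor the deformation theory of
trianalytic subvarieties is needed.
\end{minipage}}

\tableofcontents

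\section{Introduction}

\subsection{An overview}

A {\bf hyperk\"ahler manifold} is a Riemannian manifold with three
K\"ahler complex structures $I,J,K$ such that $IJ=-JI=K$. It carries a
whole sphere of {\bf induced complex structures} $aI+bJ+cK$, where
$a^2+b^2+c^2=1$. A closed subset which is analytic for each of them is
called {\bf trianalytic}. Points are trianalytic, and so is the
manifold itself. For a general induced complex structure every
subvariety is trianalytic \cite{V1}, so it is of interest to know when
there are no further examples.

By \cite{Beau}, the Hilbert scheme $M^{[n]}$ of $n$ points on a K3
surface $M$ has hyperk\"ahler structures. We give a new proof of the
main result of \cite{V2}.

\begin{theorem}[Verbitsky]\label{main}
Suppose that a complex K3 surface $M$ has trivial automorphism group
and is Mumford--Tate generic\footnote{See Definition \ref{MT}.} for
one of its hyperk\"ahler structures. Give $M^{[n]}$ any hyperk\"ahler
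structure which induces its complex structure. Then every irreducible
component of a trianalytic subset of $M^{[n]}$ is a point or all of
$M^{[n]}$.
\end{theorem}

\begin{proof}
The hypotheses imply conditions (A) and (B) of Subsection \ref{K3}, so
Theorem \ref{final} applies.
\end{proof}

Here is the argument in brief. A {\bf fat point} is a subscheme of $M$
defined by a power $\mm_x^a$ of a maximal ideal; its length is
$m=a(a+1)/2$. The general point of an irreducible trianalytic
subvariety $X$ of dimension $2k$ turns out to be a union of $k$ freely
moving fat points with the same $a$, so that $n=km$. The K\"ahler form
and the holomorphic symplectic form satisfy a pointwise identity on
every quaternionic subspace. Integrating it once over $X$ and once
over $M^{[n]}$, we find
\[
  n-1=(k-1)\,\frac{8m+1}{9}.
\]
The right side is at most $(k-1)m=n-m$. Hence $m=1$ and $X=M^{[n]}$.

\medskip

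The only earlier proof known to us is that of \cite{V2}, and we keep
its general plan: reduce to fat points, then obtain a contradiction
from the second cohomology. Three further ideas come from there. They
are the use of stability of $\Sym^a\Omega^1_M$ to recognize fat points
(\S6.3 of \cite{V2}), the use of degeneracy of the symplectic form on
a blow-up to exclude fixed points (\S8.3), and the description of
colliding fat points by the power of an ideal (\S9.5).

The simplification comes mainly from the divisor $D$ of Section
\ref{collisions}. Its existence replaces the deformation theory of
trianalytic subvarieties and the Bogomolov decomposition. Its
multiplicity lets us compute intersection numbers directly on $M^k$,
whether or not $X$ is smooth. This replaces the desingularization
theorem, the birational invariance of the Bogomolov--Beauville form,
and the structure theorem for the algebra generated by $H^2$. The
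reduction to fat points is also shorter: it needs no universal or
special subvarieties, no study of torsion in K\"ahler differentials,
no cohomological criterion of trianalyticity, and no Uhlenbeck--Yau
theorem. Besides standard facts on complex spaces and K3 surfaces, we
quote only Beauville's description of $H^2(M^{[n]})$ and the
Kobayashi--L\"ubke theorem. No statement of \cite{V2} is used.

Some other steps have precedents. Arguments like those of Subsection
\ref{powers} are applied to simply connected manifolds without
subvarieties by Moosa and Pillay \cite{MP}. Kaledin and Verbitsky
\cite{KV1} used the absence of divisors to show that a map to a
punctual Hilbert scheme is constant.\footnote{The main theorem of
\cite{KV1}, an analogue of Theorem \ref{main} for generalized Kummer
varieties, is false; see \cite{KV2}.} Soldatenkov and Verbitsky
\cite{SV} constrain absolutely trianalytic subvarieties by integrating
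powers of degree two classes over them. Collisions of fat points are
a familiar tool in interpolation problems; see, for example,
\cite{Ev}.

\subsection{Contents}

\begin{itemize}
\item Section \ref{prelim} collects known facts on trianalytic
subsets, K3 surfaces and Hilbert schemes.
\item Section \ref{fatsection} describes, in terms of fat points, the
subvarieties of $M^{[n]}$ which keep their dimension under the map to
the symmetric power. These include the trianalytic ones.
\item Section \ref{collisions} introduces the divisor of collisions
and gives its two applications.
\item Section \ref{last} compares $X$ with $M^{[n]}$ and completes the
proof.
\end{itemize}

\section{Hyperk\"ahler manifolds and Hilbert schemes}\label{prelim}

Varieties are reduced complex spaces, subvarieties are closed, and
dimensions are complex. Homology and cohomology have complex
coefficients. The integral of a class over a compact variety is its
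value on the fundamental class; it can be computed by integrating a
representing form over the smooth locus.

\subsection{Trianalytic subvarieties}

Let $Y$ be a compact hyperk\"ahler manifold with K\"ahler forms
$\omega_I,\omega_J,\omega_K$. We view $Y$ as a complex manifold by
means of $I$, and write
\[
  \omega=\omega_I,\qquad \Theta=\omega_J+\sqrt{-1}\,\omega_K .
\]
The form $\Theta$ is holomorphic, and it is non-degenerate on every
quaternionic subspace of a tangent space.

\begin{lemma}\label{sing}
The irreducible components of a trianalytic subset $X\subset Y$ are
trianalytic. If $X$ is irreducible, then its tangent spaces at smooth
points are quaternionic, $\dim X$ is even, and $\Sing X$ has
codimension at least 2 in $X$.
\end{lemma}

\begin{proof}
Suppose that an analytic set is a $C^\infty$ submanifold near some
point. Its tangent spaces there are complex on a dense subset, hence
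everywhere, so it is a complex submanifold near that point. It follows
that the smooth locus of $X$ is the same for all induced complex
structures, and that its tangent spaces are quaternionic. The
irreducible components are the closures of the connected components of
the smooth locus. They are therefore trianalytic and of even
dimension. The set $\Sing X$ is trianalytic too, so its components
also have even dimension.
\end{proof}

The next identity will be used for forms and for cohomology classes.

\begin{lemma}\label{algebra}
Let $c\in\C$, and let $\eta_i,\theta_i,\bar\theta_i$
($1\leq i\leq k$) be elements of a commutative $\C$-algebra such that
\[
  \theta_i^2=\bar\theta_i^2=\eta_i\theta_i=\eta_i\bar\theta_i=0,
  \qquad \eta_i^2=c\,\theta_i\bar\theta_i .
\]
Then $\eta=\sum\eta_i$, $\theta=\sum\theta_i$ and
$\bar\theta=\sum\bar\theta_i$ satisfy
\[
  (\theta\bar\theta)^k=(k!)^2\prod_i\theta_i\bar\theta_i,
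  \qquad
  k\,\eta^2(\theta\bar\theta)^{k-1}=c\,(\theta\bar\theta)^k .
\]
\end{lemma}

\begin{proof}
The first formula follows from $\theta^k=k!\prod\theta_i$. Similarly,
\[
  (\theta\bar\theta)^{k-1}=((k-1)!)^2\sum_{i,j}\
  \prod_{l\neq i}\theta_l\prod_{l\neq j}\bar\theta_l .
\]
A term with $i\neq j$ involves every index, so it is killed by $\eta$.
Each of the $k$ terms with $i=j$ gives $c\prod_l\theta_l\bar\theta_l$
when multiplied by $\eta^2$.
\end{proof}

\begin{corollary}\label{wirt}
An irreducible trianalytic subvariety $X\subset Y$ of dimension $2k>0$
satisfies
\begin{equation}\label{wirteq}
  2k\int_X\omega^2(\Theta\bar\Theta)^{k-1}
  =\int_X(\Theta\bar\Theta)^k>0 .
\end{equation}
\end{corollary}

\begin{proof}
Split the tangent space at a smooth point of $X$ into $k$ orthogonal
quaternionic lines. On each line, $\omega_I^2=\omega_J^2=\omega_K^2$
is a positive volume form, and the mixed products vanish. Now apply
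Lemma \ref{algebra} with $c=1/2$ to the components of $\omega$,
$\Theta$, $\bar\Theta$, and integrate.
\end{proof}

This is an equality of Wirtinger type, as in \cite{V1}.

\subsection{Generic K3 surfaces}\label{K3}

The group $SU(2)$ of unit quaternions acts on the forms and on the
cohomology of a compact hyperk\"ahler manifold.

\begin{definition}[\cite{V2}]\label{MT}
A K3 surface $M$ is {\bf Mumford--Tate generic} for a hyperk\"ahler
structure inducing its complex structure if $SU(2)$ fixes every
integral $(p,p)$-class on every power of $M$.
\end{definition}

The action on $H^2(M)$ preserves the intersection form, and the
quaternion $J$ changes the sign of the K\"ahler class. So an invariant
class is orthogonal to the K\"ahler class. Thus the surface of Theorem
\ref{main} satisfies the following two conditions, {\em which are all
that we assume about the K3 surface $M$ from now on}.
\begin{description}
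\item[(A)] For some hyperk\"ahler metric on $M$, every holomorphic
line bundle has degree zero.
\item[(B)] The identity is the only holomorphic automorphism of $M$.
\end{description}
A curve has positive degree. Hence, by (A), every proper subvariety of
$M$ is finite.

\begin{lemma}\label{stable}
A non-zero coherent subsheaf of $\Sym^a\Omega^1_M$ has full rank.
\end{lemma}

\begin{proof}
The metric of (A) is Ricci-flat and has holonomy $SU(2)$ \cite{Beau}.
So it induces a Hermitian--Einstein metric on $\Sym^a\Omega^1_M$,
whose holonomy representation $\Sym^a\C^2$ is irreducible. The
Kobayashi--L\"ubke theorem \cite[Ch.~V, Theorem 8.3]{Kob} says that a
Hermitian--Einstein bundle on a compact K\"ahler manifold is an
orthogonal direct sum of slope-stable holomorphic subbundles. Such a
splitting is parallel, so $\Sym^a\Omega^1_M$ is stable. A non-zero
subsheaf of smaller rank would then have a determinant of negative
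degree, contrary to (A).
\end{proof}

\subsection{The second cohomology of the Hilbert scheme}\label{hilb}

Let $n\geq2$. The {\bf Hilbert scheme} $M^{[n]}$ parametrizes the
subschemes $\zeta\subset M$ of length $n$. It is a compact connected
manifold of dimension $2n$. The map
$\pi\colon M^{[n]}\to M^{(n)}=M^n/\mathfrak S_n$ sends a subscheme to
its cycle. Let $\calo^{[n]}$ be the rank $n$ bundle with fibers
$H^0(\calo_\zeta)$, and put $\delta=-c_1(\calo^{[n]})$. This is half
the class of the exceptional divisor of $\pi$.

For $\alpha\in H^2(M)$, we write $\alpha_i$ for its pullback from the
$i$-th factor of a power of $M$. The class $\sum\alpha_i$ on $M^n$
descends to $M^{(n)}$; let $\mu(\alpha)$ be the pullback of the result
by $\pi$. Beauville \cite[\S6]{Beau} showed that
\[
  H^2(M^{[n]})=\mu(H^2(M))\oplus\C\delta,
\]
where $\mu$ is injective and respects Hodge types. Fix a hyperk\"ahler
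structure on $M^{[n]}$ with $I$ the given complex structure. Then
\begin{equation}\label{classes}
  [\Theta]=\mu(\sigma),\qquad [\omega]=\mu(h)-t\delta,
\end{equation}
with $0\neq\sigma\in H^{2,0}(M)$ and $h\in H^{1,1}(M)$. We have
$t\neq0$, since $\omega$ has positive integral over a curve contracted
by $\pi$.

\section{Subvarieties swept out by fat points}\label{fatsection}

Write $\fat{x}{a}$ for the fat point with ideal $\mm_x^a$. Take a
finite subscheme $\xi\subset M$, possibly empty, and positive integers
$a_1,\dots,a_k$, where $k\geq1$. Put $m_i=a_i(a_i+1)/2$, and suppose
that $\operatorname{length}\xi+\sum m_i=n$. The {\bf collision locus}
$\Delta\subset M^k$ is the set where two of the $x_i$ coincide or one
of them lies in $\Supp\xi$. It is empty or of pure codimension 2.
Consider the map
\[
  F\colon M^k\setminus\Delta\to M^{[n]},\qquad
  F(x)=\xi\sqcup\fat{x_1}{a_1}\sqcup\dots\sqcup\fat{x_k}{a_k}.
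\]
The pairs $(x,\zeta)$ such that $\zeta$ contains $\xi$ and each
$\fat{x_i}{a_i}$ form an analytic subset of $M^k\times M^{[n]}$. Over
$M^k\setminus\Delta$ it is the graph of $F$. So the closure $\Gamma$
of this graph is an irreducible component of that subset, of dimension
$2k$. We denote its projections by
\[
  M^k\stackrel{p}{\longleftarrow}\Gamma
  \stackrel{f}{\longrightarrow}M^{[n]} .
\]
By continuity, for all $(x,\zeta)\in\Gamma$,
\begin{equation}\label{cycle}
  \pi(\zeta)=(\text{cycle of }\xi)+\sum m_ix_i .
\end{equation}

\begin{definition}
The subvariety $X(\xi;a_1,\dots,a_k):=f(\Gamma)$ is called a {\bf fat
point locus}. Its dimension is $2k$, since $F$ has finite fibers.
\end{definition}

For example, $M^{[n]}=X(\emptyset;1,\dots,1)$. In this section we
prove the following.

\begin{proposition}\label{structure}
Every irreducible subvariety $X\subset M^{[n]}$ such that
$\dim\pi(X)=\dim X>0$ is a fat point locus.
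\end{proposition}

\begin{corollary}\label{triisfat}
Every irreducible trianalytic subvariety $X\subset M^{[n]}$ of
dimension $2k>0$ is a fat point locus.
\end{corollary}

\begin{proof}
The class of $(\Theta\bar\Theta)^k$ on $X$ is non-zero by
\eqref{wirteq}, and it comes from $H^{4k}(\pi(X))$ by \eqref{classes}.
Therefore $\dim\pi(X)=2k$.
\end{proof}

\subsection{Powers of a generic K3 surface}\label{powers}

A {\bf slice} of $M^k$ is a copy of $M$ obtained by fixing all
coordinates but one. We shall use the theorems of Hartogs and Levi
\cite{GR}: on a manifold, holomorphic and meromorphic functions extend
across analytic subsets of codimension at least~2.

\begin{lemma}\label{maps}
\leavevmode
\begin{description}
\item[(i)] A non-empty Zariski open subset of $M^k$ is simply
connected, and its meromorphic functions are constant.
\item[(ii)] A generically finite holomorphic map from a compact
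irreducible variety onto $M^k$ is bimeromorphic.
\item[(iii)] A meromorphic map $z\colon M^k\dashrightarrow M$ is
constant or a coordinate projection.
\end{description}
\end{lemma}

\begin{proof}
Since $M$ has no curves, a hypersurface in $M^k$ would contain every
slice which it meets. But any two points are joined by a chain of
slices. So all proper subvarieties of $M^k$ have codimension at least
2. Removing one changes neither the fundamental group nor the
meromorphic functions, and a meromorphic function on $M^k$ has no
poles. This proves (i). The map in (ii) is a connected unramified
covering over some non-empty Zariski open set, so its degree is 1
by~(i).

For (iii), let $z$ be non-constant. If $k=1$, then $z$ is dominant, as
$M$ has no curves. By (ii), applied to its graph, $z$ is
bimeromorphic. A bimeromorphic self-map of a K3 surface is an
automorphism, so $z$ is the identity by (B). For arbitrary $k$, choose
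$i$ such that the derivative of $z$ along the $i$-th factor is not
identically zero. Then $z$ is non-constant on a general slice in that
direction. By the case $k=1$, we have $z(x)=x_i$.
\end{proof}

\subsection{Families of punctual subschemes}

\begin{lemma}\label{punctual}
Let $U\subset M$ be the complement of a finite set. Let $\zeta_x$,
$x\in U$, be a holomorphic family of subschemes of length $m\geq1$
with $\Supp\zeta_x=\{x\}$. Then there is an $a$ such that
$\zeta_x=\fat{x}{a}$ for all $x\in U$.
\end{lemma}

\begin{proof}
The ideal $\ida_x$ of $\zeta_x$ contains $\mm_x^m$. So these ideals
define a subbundle of the jet bundle with fibers
$\calo_x/\mm_x^{m+1}$. Let $a\leq m$ be the largest integer such that
$\ida_x\subset\mm_x^a$ for all $x\in U$. Reducing the subbundle modulo
$\mm_x^{a+1}$, we obtain a non-zero coherent subsheaf of
$\Sym^a\Omega^1_U$. By Levi's theorem, the ratios of its Pl\"ucker
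coordinates extend meromorphically across $M\setminus U$. Its
saturation therefore extends to a coherent subsheaf of
$\Sym^a\Omega^1_M$, and has full rank by Lemma \ref{stable}.

Thus $\ida_x+\mm_x^{a+1}=\mm_x^a$ for general $x$, and Nakayama's
lemma gives $\ida_x=\mm_x^a$ for such $x$. Hence $m=a(a+1)/2$, and the
inclusion $\ida_x\subset\mm_x^a$ is an equality for every $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
Choose an irreducible component $Z$ of $X\times_{M^{(n)}}M^n$ which
maps onto $X$. The map $(z_1,\dots,z_n)\colon Z\to M^n$ is generically
finite onto its image, because $\dim\pi(X)=\dim X=\dim Z$. Take a
maximal set of coordinates, say $z_1,\dots,z_k$, for which $Z\to M^k$
is surjective. We have $k\geq1$, since a non-constant $z_j$ is
surjective.

For $j>k$, the image of $(z_1,\dots,z_k,z_j)$ is a proper subvariety
of $M^k\times M$. Its general fiber over $M^k$ is a proper subvariety
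of $M$, hence finite. So $Z\to M^k$ is generically finite, and it is
bimeromorphic by Lemma \ref{maps} (ii). We obtain a dominant
meromorphic map $G\colon M^k\dashrightarrow X$. By Lemma
\ref{maps} (iii), each $z_j$ is a constant or one of the coordinates
$x_i$ of $M^k$. This means that
\[
  \pi(G(x))=\mathfrak c+\sum_{i=1}^k m_ix_i
\]
for a fixed effective cycle $\mathfrak c$ and some integers
$m_i\geq1$.

Let $U\subset M^k$ be the Zariski open set where $G$ is holomorphic
and the $x_i$ are distinct and outside $\Supp\mathfrak c$. Over $U$
the family splits into holomorphic families,
\[
  G(x)=\xi(x)\sqcup\zeta_1(x)\sqcup\dots\sqcup\zeta_k(x),
\]
with cycles $\mathfrak c$, $m_1x_1,\dots,m_kx_k$. The subschemes with
cycle $\mathfrak c$ form a projective variety, so $\xi(x)$ is constant
by Lemma \ref{maps} (i). A slice through a point of $U$ lies in $U$
except for a finite set. Lemma \ref{punctual}, applied to the slices
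in the $i$-th direction, shows that $\zeta_i(x)$ is the fat point of
length $m_i$ at $x_i$. So $G$ is one of the maps $F$ above, and $X$ is
the closure of its image.
\end{proof}

\section{Collisions of fat points}\label{collisions}

In this section $X=X(\xi;a_1,\dots,a_k)$ is a fat point locus, and
$\Delta$, $F$, $\Gamma$, $p$, $f$ are as in Section \ref{fatsection}.

\subsection{The divisor of collisions}

\begin{lemma}\label{divisor}
There is an effective Cartier divisor $D$ on $\Gamma$ with support
$p^{-1}(\Delta)$ and class $f^*\delta$.
\end{lemma}

\begin{proof}
For $(x,\zeta)\in\Gamma$, restriction of functions gives a linear map
\begin{equation}\label{rho}
  \rho\colon H^0(\calo_\zeta)\longrightarrow
  H^0(\calo_\xi)\oplus\bigoplus_{i=1}^k\calo_{x_i}/\mm_{x_i}^{a_i}.
\end{equation}
These maps form a morphism of rank $n$ vector bundles on $\Gamma$. The
source is $f^*\calo^{[n]}$. The target has $c_1=0$, since it is
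filtered by pullbacks of symmetric powers of $\Omega^1_M$. If
$x\notin\Delta$, then $\rho$ is bijective. If $x\in\Delta$, two of the
subschemes $\xi$, $\fat{x_i}{a_i}$ share a point. The two restrictions
of a function have the same value at that point, so $\rho$ is not
surjective. Let $D$ be the divisor of $\det\rho$.
\end{proof}

\subsection{Collisions on a trianalytic subvariety}

\begin{proposition}\label{equal}
If $X$ is trianalytic, then $\xi=\emptyset$ and $a_1=\dots=a_k$.
\end{proposition}

\begin{proof}
Suppose not. If $\xi\neq\emptyset$, choose $x\in\Delta$ with distinct
coordinates and $x_1\in\Supp\xi$. Otherwise we may assume that
$m_1\neq m_2$; choose $x\in\Delta$ with $x_1=x_2$ and no other
coincidences. In both cases $x'\mapsto\sum m_ix'_i$ is injective on a
neighbourhood $V$ of $x$. (In the second case, the cycle
$m_1x_1'+m_2x_2'$ determines the ordered pair $(x_1',x_2')$ because
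$m_1\neq m_2$.) By \eqref{cycle}, the map $f$ is injective on
$p^{-1}(V)$.

The set $D\cap p^{-1}(V)$ contains $p^{-1}(x)$, so it is non-empty and
has dimension $2k-1$. On the other hand $\dim\Sing X\leq2k-2$ by Lemma
\ref{sing}. Hence some $y\in D\cap p^{-1}(V)$ maps to a smooth point
of $X$. An injective holomorphic map from a pure-dimensional variety
to a manifold of the same dimension is an open embedding \cite{GR}. So
$\Gamma$ is smooth at $y$, the map $f\colon\Gamma\to X$ is a local
isomorphism there, and $f^*\Theta$ is non-degenerate at $y$ by Lemma
\ref{sing}.

By Hartogs' theorem, $F^*\Theta$ extends to a holomorphic 2-form
$\Theta'$ on $M^k$. Near $y$ we have $f^*\Theta=p^*\Theta'$, by
continuity. Since this form is non-degenerate, $p$ is a local
isomorphism at $y$. This is impossible, because $p$ maps the
hypersurface $D$ into the set $\Delta$ of codimension 2.
\end{proof}

\subsection{The self-intersection of the divisor of collisions}

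Let $\Delta_{ij}\subset M^k$ be the diagonal $x_i=x_j$.

\begin{proposition}\label{square}
Let $X=X(\emptyset;a,\dots,a)$, and put $r=1^2+2^2+\dots+a^2$. Then,
for $\beta\in H^{4k-2}(M^k)$ and $\gamma\in H^{4k-4}(M^k)$,
\[
  \int_\Gamma[D]\,p^*\beta=0,\qquad
  \int_\Gamma[D]^2\,p^*\gamma=-r^2\sum_{i<j}\int_{\Delta_{ij}}\gamma .
\]
\end{proposition}

\begin{proof}
For $k=1$ the divisor $D$ is empty, so let $k\geq2$. The homology
classes $[D]\cap[\Gamma]$ and $[D]^2\cap[\Gamma]$ come from the
support of $D$. Their images under $p$ therefore come from
$H_{4k-2}(\Delta)$ and $H_{4k-4}(\Delta)$. The first group is zero,
which gives the first formula. The second group is spanned by the
classes $[\Delta_{ij}]$. Since $\Gamma$ and $D$ are invariant under
permutations of the $x_i$, averaging gives
\[
  p_*([D]^2\cap[\Gamma])=e\sum_{i<j}[\Delta_{ij}]
\]
for some number $e$. We must show that $e=-r^2$.

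Intersect with a general slice $S=M\times\{(x_2,\dots,x_k)\}$. It
meets each $\Delta_{1j}$ transversally in one point and misses the
other diagonals. So
\[
  (k-1)e=\int_{p^{-1}(S)}[D]^2 .
\]
Here $p^{-1}(S)$, being a general fiber of $\Gamma\to M^{k-1}$, is a
reduced surface with no component in $D$. It is thus the closure of
the graph of $F|_{S\setminus\Delta}$. Let $\tilde S$ be the blow-up of
$S=M$ at $x_2,\dots,x_k$, with exceptional curves $E_2,\dots,E_k$. By
Lemma \ref{local} below, we can compute the integral on $\tilde S$,
where it equals $(r\sum E_j)^2=-(k-1)r^2$.
\end{proof}

\begin{lemma}\label{local}
The map $F|_{S\setminus\Delta}$ extends holomorphically to $\tilde S$.
Under the resulting map $\tilde S\to\Gamma$, the divisor $D$ pulls
back to $r\sum E_j$.
\end{lemma}

\begin{proof}
We work near $E_2$, where the fat points at $x_3,\dots,x_k$ play no
role. Take local coordinates $(u,v)$ on $M$ with $x_2=(0,0)$. Up to
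exchanging $u$ and $v$, any point of $E_2$ lies in the chart
$(s,\lambda)$ of $\tilde S$ in which $x_1=(s,\lambda s)$ and
$E_2=\{s=0\}$. Put $w=v-\lambda u$. Then $\mm_{x_2}=(u,w)$ and
$\mm_{x_1}=(u-s,w)$. For $s\neq0$, the union of the two fat points has
the ideal $(u(u-s),w)^a$.

For any monic polynomial $P(u)$, sorting by powers of $w$ gives
\begin{equation}\label{sort}
  \C[u,w]/(P,w)^a=\bigoplus_{j=1}^a w^{a-j}\cdot\C[u]/(P^j).
\end{equation}
For $P=u(u-s)$, the monomials $w^{a-j}u^l$ with $0\leq l<2j$ form a
basis of this quotient for all $(s,\lambda)$, including $s=0$. So the
family is flat, and $F$ extends.

Now use \eqref{sort} for $P=u$ and $P=u-s$ as well. The map
\eqref{rho} becomes the direct sum, over $j=1,\dots,a$, of the maps
\[
  \C[u]/\big(u^j(u-s)^j\big)\longrightarrow
  \C[u]/(u^j)\oplus\C[u]/\big((u-s)^j\big).
\]
In the bases of powers of $u$, such a map is block triangular. One
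diagonal block is the identity. The other is multiplication by $u^j$
on the $j$-dimensional space $\C[u]/((u-s)^j)$, and its only
eigenvalue is $s^j$. The determinant is therefore $s^{j^2}$. Hence
$\det\rho$ is $s^r$ times a unit.
\end{proof}

\section{Trianalytic subvarieties and intersection numbers}\label{last}

It remains to evaluate \eqref{wirteq} on the loci allowed by
Proposition \ref{equal}. Recall that $\sigma$, $h$ and $t\neq0$ were
defined in \eqref{classes}. They depend only on the hyperk\"ahler
structure of $M^{[n]}$.

\begin{proposition}\label{numerical}
Suppose that $X=X(\emptyset;a,\dots,a)\subset M^{[n]}$ is trianalytic
of dimension $2k$, and let $m=a(a+1)/2$. Then
\begin{equation}\label{key}
  \int_Mh^2-\frac12\int_M\sigma\bar\sigma
  =2t^2\,(k-1)\,\frac{8m+1}{9}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\eta=\sum h_i$ and $\theta=\sum\sigma_i$ in $H^2(M^k)$. By
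\eqref{cycle}, we have $f^*\mu(\alpha)=m\,p^*\sum\alpha_i$ for all
$\alpha\in H^2(M)$. Together with Lemma \ref{divisor}, this gives
\[
  f^*[\Theta]=m\,p^*\theta,\qquad f^*[\omega]=m\,p^*\eta-t[D].
\]
Pull \eqref{wirteq} back by the generically finite map
$f\colon\Gamma\to X$, divide by $m^{2k}$, and apply Proposition
\ref{square}. Since $p$ has degree 1, the result is
\begin{equation}\label{onMk}
  2k\int_{M^k}\eta^2(\theta\bar\theta)^{k-1}
  -2k\,\frac{t^2r^2}{m^2}\sum_{i<j}\int_{\Delta_{ij}}
     (\theta\bar\theta)^{k-1}
  =\int_{M^k}(\theta\bar\theta)^k .
\end{equation}
Let $\nu=\int_M\sigma\bar\sigma>0$ and $c=\nu^{-1}\int_Mh^2$. The
classes $h_i,\sigma_i,\bar\sigma_i$ satisfy the relations of Lemma
\ref{algebra}. So the right side of \eqref{onMk} is $(k!)^2\nu^k$, and
the first term on the left is $2c\,(k!)^2\nu^k$. On
$\Delta_{ij}\cong M^{k-1}$, with the doubled point listed first,
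$\theta$ restricts to $2\sigma_1+\sigma_2+\dots+\sigma_{k-1}$. Hence
\[
  2k\sum_{i<j}\int_{\Delta_{ij}}(\theta\bar\theta)^{k-1}
  =2k\binom k2\cdot4\,((k-1)!)^2\nu^{k-1}
  =4(k-1)(k!)^2\nu^{k-1}.
\]
Dividing \eqref{onMk} by $2(k!)^2\nu^{k-1}$, we obtain
\[
  \int_Mh^2-2(k-1)\,\frac{t^2r^2}{m^2}=\frac\nu2 .
\]
Finally, $r/m=(2a+1)/3$ and $(2a+1)^2=8m+1$.
\end{proof}

\begin{remark}
Passing from simple points to fat points multiplies the classes from
$H^2(M)$ by $m$, and the divisor of collisions by $r$. For $a=2$ these
factors are 3 and 5. In \S9.5 of the arXiv text of \cite{V2}, the
corresponding factors are given as 1 and $m$. This is one reason why
our final equation differs from the one found there.
\end{remark}

\begin{theorem}\label{final}
Let $M$ be a K3 surface satisfying (A) and (B), and give $M^{[n]}$ any
hyperk\"ahler structure which induces its complex structure. Then
every irreducible component of a trianalytic subset of $M^{[n]}$ is a
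point or all of $M^{[n]}$.
\end{theorem}

\begin{proof}
Let $X$ be a component of positive dimension. By Lemma \ref{sing} it
is trianalytic and of even dimension $2k$. This settles the case
$n=1$, so let $n\geq2$. By Corollary \ref{triisfat} and Proposition
\ref{equal}, we have $X=X(\emptyset;a,\dots,a)$ and $n=km$, where
$m=a(a+1)/2$.

Proposition \ref{numerical} applies to $X$. It also applies to
$M^{[n]}=X(\emptyset;1,\dots,1)$ itself, with $(n,1)$ in place of
$(k,m)$. The left side of \eqref{key} is the same in both cases, and
$t\neq0$. Therefore
\[
  n-1=(k-1)\,\frac{8m+1}{9}\leq(k-1)\,m=n-m .
\]
So $m=1$, $k=n$ and $X=M^{[n]}$.
\end{proof}

As in \cite{V2}, this gives deformations of $M^{[n]}$ without
subvarieties.

\begin{corollary}
In the situation of Theorem \ref{final}, for all but countably many
induced complex structures $L$, every proper subvariety of
$(M^{[n]},L)$ is finite.
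\end{corollary}

\begin{proof}
By \cite{V1}, on a compact hyperk\"ahler manifold only countably many
induced complex structures admit a subvariety which is not
trianalytic. For the others, apply Theorem \ref{final}.
\end{proof}

\end{document}
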